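# The shortest distance between two orbits: optimal mixing rates and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barros, Liao and Rousseau proved that, under exponential mixing and several regularity assumptions, the shortest distance $m_n$ between two typical orbits of length $n$ is $n^{-2/D+o(1)}$, where $D$ is the correlation dimension. We show that superpolynomial decay of correlations suffices, on any separable metric space and with no regularity assumptions, and that no other rate suffices. For each polynomial rate we find the best possible exponent, both for $m_n$ and for the longest common substring. We also sharpen the conclusion. We prove a Khintchine-type dichotomy and, for piecewise expanding maps, a limit law and a law of the iterated logarithm with an explicit constant.

## 1. Introduction

Let $(X,d)$ be a separable metric space, and let $T$ be a measurable map preserving a Borel probability measure $\mu$. Write $\mathbb P=\mu\otimes\mu$ and
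$$m_n(x,y)=\min_{0\le i,j<n}d(T^ix,T^jy),\qquad \chi_n=\frac{\log m_n}{-\log n},\qquad C(r)=\mathbb P\big(d(x,y)<r\big).$$
Let $\underline D$ and $\overline D$ be the lower and upper limits of $\log C(r)/\log r$ as $r\to0$. When they agree, their common value $D$ is the correlation dimension.

Balls are open. The space is *tight* if every small ball of radius $2r$ is covered by a bounded number of balls of radius $r$. A *rate* is a positive non-increasing sequence $\theta(t)$. It is *superpolynomial* if $t^a\theta(t)\to0$ for every $a$. The system has *Lipschitz decay at rate* $\theta$ if
$$|\operatorname{Cov}(f,g\circ T^t)|\le K\theta(t)\|f\|_{\rm Lip}\|g\|_{\rm Lip}\qquad(t\ge1),$$
where $\|f\|_{\rm Lip}$ is the supremum norm plus the Lipschitz constant.

### 1.1 Known results

The main theorem of Barros, Liao and Rousseau [BLR, Theorem 3] states that $\chi_n\to2/D$ almost surely. It assumes that $X$ is tight, that $D$ exists and is positive, and that:

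- (H1) correlations decay exponentially on a Banach space of observables;
- (H2) the function $x\mapsto\mu(B(x,r))$ has norm $O(r^{-\xi})$ in that space;
- (H3) so does $1_{B(x,r)}$, for almost every $x$.

They also give a version for Hölder observables. For the longest common substring, they extend the law of Arratia and Waterman [AW] to exponentially $\alpha$-mixing and polynomially $\psi$-mixing processes. The strongest later results that we know of are the following.

*Weaker hypotheses.* Gouëzel, Rousseau and Stadlbauer [GRS, Theorem 1.2] prove the law under stretched exponential Lipschitz decay, for Lipschitz maps of compact spaces with bounded local complexity. Rousseau and Todd [RT] transfer the law from an induced system to the original one. They also give slowly mixing skew products for which it fails.

*Finer conclusions.* Kirsebom, Kunde, Persson and Todd [KKPT] assume exponential mixing for BV or quasi-Hölder observables. They show that almost surely $m_n<r_n$ infinitely often if $n^2C(r_n)/(\log n)^2\to\infty$. For decreasing $r_n$, they show that $m_n<r_n$ eventually if $n^2C(r_n)\gtrsim(\log n)^4(\log\log n)^{2+\varepsilon}$. For the maps $x\mapsto kx \bmod 1$ they obtain an exact criterion for "infinitely often", and they obtain "eventually" for $n^2r_n=\log n\,(\log\log n)^{1+\varepsilon}$. See [Sh] for related work in the symbolic setting.

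*Limit laws.* These are known for the synchronous minimum $\min_{i<n}d(T^ix,T^iy)$ [CC, ACFP], and classically for matching i.i.d. words [AGW].

### 1.2 The optimal hypothesis

We use the following condition.

**(M)** There are $\xi\ge0$, a superpolynomial rate $\theta$ and, for each small $r$ and each $x$ in a set $G_r$ of full measure, a measurable function $\varphi_{x,r}$ with $1_{B(x,r)}\le\varphi_{x,r}\le1_{B(x,2r)}$, such that
$$|\operatorname{Cov}(\varphi_{x,r},\varphi_{y,r'}\circ T^t)|\le(rr')^{-\xi}\theta(t)\qquad(t\ge1).$$

Condition (M) follows from (H1) and (H3). It also follows from superpolynomial decay for Lipschitz or Hölder observables, by taking
$$\varphi_{x,r}=\min\{1,(2-d(\cdot,x)/r)_+\}.\tag{1}$$

**Theorem 1.**

(a) *Under (M), almost surely*
$$\liminf\chi_n=2/\overline D,\qquad\limsup\chi_n=2/\underline D,$$
*with the conventions $2/0=\infty$ and $2/\infty=0$.*

(b) *Let $\theta$ be any rate that is not superpolynomial. There is a continuous map of a compact metric space with Lipschitz decay at rate $\theta$, with $\overline D=1$, and with $\liminf\chi_n<2$ almost surely.*

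Part (a) contains [BLR, Theorems 3 and 6] and [GRS, Theorem 1.2]. It needs neither tightness, nor (H2), nor continuity of $T$, nor existence of $D$.

For $a>0$ put
$$\kappa(a,D)=\begin{cases}\dfrac{a}{D+2},&a\le1,\\[2mm]\dfrac{2a}{(a+1)D+4},&a\ge1.\end{cases}$$

**Theorem 2.**

(a) *If the system has Lipschitz decay at rate $t^{-a}$ and $\overline D<\infty$, then $\liminf\chi_n\ge\kappa(a,\overline D)$ almost surely.*

(b) *For every $a>0$ and every value of $\overline D$ in $(0,\infty)$, equality holds almost surely for some such system, given by a continuous map of a compact metric space.*

The examples for Theorems 1(b) and 2(b) prescribe only the upper dimension. The next theorem gives examples in which the dimension exists.

Let $T$ be the shift over a finite or countable alphabet. Let $M_n(x,y)$ be the length of the longest word that occurs in both $x_0\dots x_{n-1}$ and $y_0\dots y_{n-1}$. Put $Z_k=\sum_{|u|=k}\mu([u])^2$ and $\overline H=\limsup(-\frac1k\log Z_k)$. When the limit exists, it is the Rényi entropy $H$. Let $\alpha(g)$ be the supremum of $|\mu(A\cap T^{-k-g}B)-\mu(A)\mu(B)|$ over all $k$, all $A$ depending on the first $k$ letters, and all $B$.

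**Theorem 3.**

(a) *If $\alpha(g)=O(g^{-a})$ for some $a>0$, then almost surely*
$$\liminf\frac{M_n}{\log n}\ge\frac a{a+1}\cdot\frac2{\overline H}.$$

(b) *For all $a,H,\varepsilon>0$ there is a stationary process on a finite alphabet, with $\alpha(g)=O(g^{-a})$ and Rényi entropy $H$, such that almost surely*
$$\limsup\frac{M_n}{\log n}\le\frac a{a+1}\cdot\frac2H+\varepsilon.$$

*Consequently, for every $a>0$, [BLR, Theorem 3] becomes false if the rate in (H1) is replaced by $t^{-a}$ and all the other hypotheses are kept.*

### 1.3 Exact asymptotics

The next condition says that close pairs separate.

**(E)** There are $\eta>0$ and a summable sequence $\gamma_t\ge0$ such that, for all $t\ge0$ and all small $r$,
$$\mathbb P\big(d(x,y)<r,\ d(T^tx,T^ty)<r\big)\le(\gamma_t+r^\eta)^2\,C(r).$$

**Theorem 4.** *Assume that $X$ is tight, that $\underline D>0$, and that (M) and (E) hold. For every non-increasing positive sequence $r_n$,*
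$$\mathbb P(m_n<r_n\text{ infinitely often})=\begin{cases}0&\text{if }\sum nC(r_n)<\infty,\\1&\text{if }\sum nC(r_n)=\infty.\end{cases}$$

We show in Section 6 that (E) follows from the other assumptions when correlations decay against $L^1$. Theorem 4 therefore covers Gibbs measures of Hölder potentials on one-sided mixing subshifts of finite type. We also check that it covers ergodic toral automorphisms.

Our last result assumes a spectral gap.

**(S)** The set $X\subset\mathbb R^N$ is compact, with the Euclidean metric. The map $T$ is nonsingular, with transfer operator $\mathcal L$ relative to Lebesgue measure, and $d\mu=h\,dx$. Moreover:

1. $\mu$-almost every $x$ is an interior point of $X$ at which $T$ is differentiable and $|T'(x)v|>|v|$ for all $v\ne0$.
2. There are a Banach space $\mathcal B\ni h$, continuously embedded in $L^\infty(X)$, and constants $K$ and $\lambda\in(0,1)$ such that
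$$\Big\|\mathcal L^tf-h\int f\,dx\Big\|\le K\lambda^t\|f\|,\qquad\|1_Af\|\le Kn\|f\|$$
for all $f\in\mathcal B$, all $t\ge0$, and every union $A$ of $n$ balls of radius at most $1$.

Condition (S) holds with $\mathcal B=BV$ for the interval maps listed in [BLR], which include $x\mapsto kx\bmod1$, the $\beta$-transformations and the Gauss map [Ry]. It holds with the quasi-Hölder space for Saussol's multidimensional expanding maps, when the absolutely continuous invariant measure is unique and mixing [Sa]. The bound on $\|1_Af\|$ holds because both spaces are algebras in which $1_A$ has norm $O(n)$.

**Theorem 5.** *Assume (S), and put*
$$c=\int h(x)^2\operatorname{Leb}\{v\in\mathbb R^N:|v|<1<|T'(x)v|\}\,dx>0 .$$

(a) *The variable $c\,n^2m_n^N$ converges in distribution to the exponential law of mean $1$.*

(b) *Almost surely, $\displaystyle\limsup_{n\to\infty}\frac{n^2m_n^N}{\log\log n}=\frac1c$.*

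(c) *For non-increasing $r_n$, the event that $m_n<r_n$ infinitely often has probability $0$ or $1$ according as $\sum nr_n^N$ converges or diverges.*

In dimension one, $c=2\int h^2(1-1/|T'|)\,dx$. Thus $c=1$ for the doubling map, and $c=2(2\log2-1)/(\log2)^2$ for the Gauss map. Part (b) replaces the powers of $\log n$ in [KKPT] by the true order $\log\log n$, with the exact constant. To our knowledge, (a) and (b) are new even for the doubling map.

**Sources of the methods.** The second moment approach is that of [BLR], and bump functions are used for this problem in [GRS]. Our main tool is to express the variance through Hilbert–Schmidt norms, which can be estimated by the classical device of random signs. Theorem 5 uses declumping and the Chen–Stein method, as in sequence matching [AGW, AGG]. It also uses Chebyshev polynomials, as in the approximate inclusion–exclusion of Linial and Nisan [LN]. The weight $1-1/|T'|$ already appears in the synchronous problem [CC].

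## 2. Two lemmas

By separability, $C(r)>0$ for all $r>0$. Put
$$\beta(r)=\frac{C(r)^2}{8\,C(8r)}.$$

**Lemma 6.** *Let $r>0$ and let $G$ have full measure. There are at most $1/\beta(r)$ points $x_u\in G$, at mutual distances at least $4r$, such that $\sum_u\mu(B(x_u,r))^2\ge\beta(r)$.*

*Moreover, for every $R>0$ and every integer $J\ge1$, there is $r\in[R,8^JR]$ with*
$$\beta(r)\ge\tfrac18C(R)^{1+1/J}.\tag{2}$$

*Proof.* Write $b(x)=\mu(B(x,r))$. Choose sets $F_1\subset F_2\subset\cdots$ such that $F_k$ is a maximal $4r$-separated subset of $\{x\in G:b(x)>2^{-k}\}$. Their union $\{x_u\}$ is countable.

By maximality, for each $x\in G$ with $b(x)>0$ there is $u$ with $d(x,x_u)<4r$ and $b(x)\le2b(x_u)$. Assign $x$ to the first such $u$. This partitions almost all of $X$ into measurable sets $Q_u\subset B(x_u,4r)$. By Cauchy–Schwarz,
$$C(r)=\int b\,d\mu\le2\sum_ub(x_u)\mu(Q_u)\le2\Big(\sum_ub(x_u)^2\Big)^{1/2}C(8r)^{1/2}.$$
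Hence $\sum b(x_u)^2\ge2\beta(r)$. The balls $B(x_u,r)$ are disjoint, so $\sum b(x_u)\le1$. Discarding the points with $b(x_u)<\beta(r)$ therefore lowers the sum of squares by at most $\beta(r)$, and leaves at most $1/\beta(r)$ points.

For (2), note that the product of the ratios $C(8^{j+1}R)/C(8^jR)$ over $0\le j<J$ is at most $1/C(R)$. One of them is at most $C(R)^{-1/J}$. Take $r=8^jR$ for that $j$. ∎

Now let $f_u:X\to[0,1]$ be finitely many measurable functions. Assume that the sets $\{f_u>0\}$ are disjoint, and that any two points of the same set are at distance less than $\rho$. Put
$$p_u=\int f_u\,d\mu,\qquad z=\Big(\sum_up_u^2\Big)^{1/2},\qquad\Gamma_t(u,v)=\operatorname{Cov}(f_u,f_v\circ T^t).$$
Then $z\le1$, and we assume $z>0$. For a matrix, $\|\cdot\|_2$ denotes the Hilbert–Schmidt norm. Put
$$\Delta_n=\sum_{0\le t<n}\|\Gamma_t\|_2,\qquad S=\sum_{0\le i,j<n}\sum_uf_u(T^ix)f_u(T^jy).$$

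**Lemma 7.** *We have $\mathbb ES=n^2z^2$ and*
$$\operatorname{Var}S\le4n^3z^2\Delta_n+4n^2\Delta_n^2,\qquad\mathbb P(m_n\ge\rho)\le\frac{6\Delta_n}{nz^2}.\tag{3}$$
*Moreover:*

(i) $\|\Gamma_t\|_2\le2z$;

(ii) $\|\Gamma_t\|_2\le z^2+\mathbb P\big(d(x,y)<\rho,\ d(T^tx,T^ty)<\rho\big)^{1/2}$;

(iii) *$\|\Gamma_t\|_2\le\max|\operatorname{Cov}(F,F'\circ T^t)|$, where $F$ and $F'$ range over the sums $\sum_u\pm f_u$.*

*Proof.* We have $S=\langle U(x),U(y)\rangle$, where $U=\big(\sum_{i<n}f_u\circ T^i\big)_u$. The vector $U$ has mean $np$, and its covariance matrix $V$ satisfies $\|V\|_2\le2n\Delta_n$. Since $x$ and $y$ are independent, $\mathbb ES=n^2z^2$ and
$$\operatorname{Var}S=\|V+n^2pp^{\mathsf T}\|_2^2-n^4z^4=2n^2\langle p,Vp\rangle+\|V\|_2^2.$$
This gives the variance bound.

Put $w=2\Delta_n/(nz^2)$. If $m_n\ge\rho$ then $S=0$. By Chebyshev's inequality, this has probability at most $\min(1,2w+w^2)\le3w$.

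Next write $\Gamma_t=P_t-pp^{\mathsf T}$, where $P_t(u,v)=\int f_u\cdot f_v\circ T^t\,d\mu$. The entries of $P_t$ are nonnegative and row $u$ has sum at most $p_u$. So $\|P_t\|_2\le z$, which gives (i). Part (ii) follows from
$$\|P_t\|_2^2=\mathbb E\Big[\sum_uf_u(x)f_u(y)\sum_vf_v(T^tx)f_v(T^ty)\Big].$$
Finally, $\|\Gamma_t\|_2^2$ is the average of $\langle\epsilon,\Gamma_t\epsilon'\rangle^2$ over all sign vectors $\epsilon,\epsilon'$. This gives (iii). ∎

We always apply Lemma 7 with $f_u=\varphi_{x_u,r}$, where the points $x_u$ come from Lemma 6. Then we may take $\rho=4r$, we have $z^2\ge\beta(r)$, and there are at most $1/\beta(r)$ functions. Under (M) we use $G=G_r$, and we get
$$\|\Gamma_t\|_2\le\beta(r)^{-1}r^{-2\xi}\theta(t)\qquad(t\ge1).\tag{4}$$

## 3. Proofs of Theorems 1(a) and 2(a)

**Upper bounds in Theorem 1(a).** These use only the inequality $\mathbb P(m_n<r)\le n^2C(r)$, as in [BLR].

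If $0<s<\underline D$, then $\mathbb P(m_n<n^{-2/s})$ is summable along $n=2^k$. The Borel–Cantelli lemma and the monotonicity of $m_n$ give $\limsup\chi_n\le2/s$.

If $0<s<\overline D$, choose $r_k\to0$ with $C(r_k)=o(r_k^s)$, and put $n_k=\lfloor r_k^{-s/2}\rfloor$. Then $\mathbb P(m_{n_k}<r_k)\to0$. So almost surely $m_{n_k}\ge r_k$ infinitely often, and $\liminf\chi_n\le2/s$.

**Lower bounds in Theorem 1(a).** Fix $s,\varepsilon>0$ and an integer $J\ge s/(2\varepsilon)$. Let $R$ be small, with $C(R)\ge R^s$, and choose $r$ by (2). Then $z^2\ge\beta(r)\ge R^{s+2\varepsilon}/8$.

Use Lemma 7(i) for $t\le R^{-\varepsilon}$ and (4) for larger $t$. Since $\theta$ is superpolynomial, the terms with $t>R^{-\varepsilon}$ sum to at most $z$ when $R$ is small. Thus $\Delta_n\lesssim R^{-\varepsilon}z$ for all $n$. By (3),
$$\mathbb P(m_n\ge4\cdot8^JR)\lesssim R^\varepsilon\qquad\text{for }n=\lceil R^{-s/2-3\varepsilon}\rceil.$$

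If $s>\overline D$, this applies to $R=2^{-k}$ for all large $k$. Borel–Cantelli and monotonicity give $\liminf\chi_n\ge1/(s/2+3\varepsilon)$. If $s>\underline D$, it applies along some sequence $R\to0$, and gives the same bound for $\limsup\chi_n$. Now let $\varepsilon\to0$, and let $s$ decrease to the relevant dimension. ∎

**Proof of Theorem 2(a).** Fix $s>\overline D$ and use the functions (1). By (2) with $J$ large, for every small $R$ there is $r\in[R,8^JR]$ for which $z\ge R^{s/2}$.

The functions $f_u$ have disjoint supports, so each sum $\sum\pm f_u$ has Lipschitz norm at most $1+2/r$. For $0<b<\min(a,1)$, parts (i) and (iii) of Lemma 7 give
$$\|\Gamma_t\|_2\lesssim\min\{z,R^{-2}(1+t)^{-a}\}\le z^{1-b/a}R^{-2b/a}(1+t)^{-b}.$$
Summing over $t<n$ and using (3), we obtain
$$\mathbb P(m_n\ge4\cdot8^JR)\lesssim z^{-1-b/a}R^{-2b/a}n^{-b}\le\Big(\frac{R^{-w}}n\Big)^b,\qquad w=\frac s2\Big(\frac1a+\frac1b\Big)+\frac2a.$$
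Take $R=2^{-k}$ and $n=\lceil R^{-w-\varepsilon}\rceil$. As before, $\liminf\chi_n\ge1/(w+\varepsilon)$ almost surely. As $s\downarrow\overline D$ and $b\uparrow\min(a,1)$, the number $w$ tends to $1/\kappa(a,\overline D)$. ∎

## 4. Proofs of Theorems 1(b) and 2(b)

Both follow from the next proposition. For Theorem 1(b), note that a rate which is not superpolynomial satisfies its hypothesis for some $a$, and that $\kappa(a,1)<2$.

**Proposition 8.** *Let $a,D>0$, and let $\theta$ be a rate with $\theta(t)\ge t^{-a}$ for infinitely many $t$. There is a continuous map of a compact metric space with Lipschitz decay at rate $\theta$, with $\overline D=D$, and with $\liminf\chi_n\le\kappa(a,D)$ almost surely.*

*Proof.* **Parameters.** We will choose integers $t_k\ge4$ with $\theta(t_k)\ge t_k^{-a}$, for $k\ge1$. Given $t_k$, define $r_k,p_k,\delta_k,q_k$ by
$$p_k=r_k^{D/2},\qquad(\delta_k,q_k)=\begin{cases}(p_k,1),&a\ge1,\\(1,p_k),&a<1,\end{cases}\qquad r_k^2\delta_kq_k^2=2^{-k}t_k^{-a}.$$
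Put $L_k=\lfloor t_k/2\rfloor$, $n_k=\lfloor L_k/\delta_k\rfloor$ and $V_k=\lceil2n_k^2+p_k^{-2}\rceil$.

Choose the $t_k$ inductively, growing so fast that
$$r_{k+1}\le r_k/2,\qquad r_k\le\theta(2k),\qquad2^k\prod_{j<k}(V_j+1)^k=r_k^{-o(1)}.$$
In both cases the definitions give $n_k=r_k^{-1/\kappa(a,D)+o(1)}$.

**The system.** For each $k$ we define a stationary process $(x^k_t)$, called layer $k$. Place a seed at each integer time with probability $\delta_k/L_k$. Call $t$ *open* if $(t-L_k,t]$ contains a seed. This has probability between $\delta_k/2$ and $\delta_k$. Give each time a uniform label in $\{1,\dots,V_k\}$. At each open time, replace the label by $*$ with probability $q_k$. All random choices, in all layers, are independent.

Let $X$ be the space of arrays $(x^k_t)_{k\ge1,t\ge0}$, let $\mu$ be the law of the array just defined, and let $T$ be the shift in $t$. Put $d(x,y)=r_m$, where $m=\min\{k+t:x^k_t\ne y^k_t\}$. Then $X$ is compact and $T$ is continuous.

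**Dimension.** For $r_{k+1}<r\le r_k$, the number $C(r)$ is the probability that $x^j_t=y^j_t$ whenever $j+t\le k$. Layer $k$ contributes a factor between $p_k^2/4$ and $2p_k^2$. The lower layers contribute at least $\prod_{j<k}(V_j+1)^{-k}$. So $C(r)=r_k^{D+o(1)}$ on this interval, and $\overline D=D$.

**Distance between orbits.** With probability at least $(1-\delta_k/L_k)^{2L_k/\delta_k}\ge1/16$, layer $k$ of $x$ has no seed in $(-L_k,n_k)$. Independently, with probability at least $1-n_k^2/V_k\ge1/2$, the first $n_k$ labels of $x$ in layer $k$ all differ from the first $n_k$ labels of $y$. If both events occur, then $m_{n_k}\ge r_k$.

The layers are independent, so this happens infinitely often almost surely. Hence $\liminf\chi_n\le\kappa(a,D)$.

**Correlations.** Let $f$ and $g$ be $1$-Lipschitz. Let $f_k$ and $g_k$ be obtained from them by integrating out the layers above $k$. The map $T$ acts separately on each layer. By orthogonality of martingale differences,
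$$\operatorname{Cov}(f,g\circ T^t)=\sum_k\mathbb E\operatorname{Cov}\big(f_k,g_k\circ T^t\,\big|\,\text{layers below }k\big).$$
Freeze the lower layers. The $k$th conditional covariance then has the form $\operatorname{Cov}(F,G\circ T^t)$, where $F$ and $G$ are functions of layer $k$. Each of them changes by at most $r_{k+i}$ when only coordinates $\ge i$ are changed.

Put $s=\lceil t/2\rceil$. Let $\tilde F$ be obtained from $F$ by fixing the coordinates $\ge s$. Replacing $F$ by $\tilde F$ changes the covariance by at most $r_{k+s}r_k\le r_k\theta(t)$.

If $t\ge t_k$, then $\tilde F$ and $G\circ T^t$ depend on disjoint sets of random choices, so they are independent.

If $t<t_k$, they are still conditionally independent given the seeds. Compare the layer with its sequence of labels, in which no $*$ has been inserted. This shows that $\mathbb E[\tilde F\mid\text{seeds}]$ differs from a constant by at most $\sum_{i\ge0}q_kr_{k+i}1_{\{i\text{ open}\}}$. Its standard deviation is therefore at most $2q_kr_k\sqrt{\delta_k}$. The same bound holds for $\mathbb E[G\circ T^t\mid\text{seeds}]$. Hence
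$$|\operatorname{Cov}(\tilde F,G\circ T^t)|\le4r_k^2\delta_kq_k^2=4\cdot2^{-k}t_k^{-a}\le4\cdot2^{-k}\theta(t).$$
Summing over $k$ gives $|\operatorname{Cov}(f,g\circ T^t)|\lesssim\theta(t)$. ∎

## 5. Proof of Theorem 3

### Part (a)

We use the standard inequality $|\operatorname{Cov}(F,G)|\le4\alpha(g)\|F\|_\infty\|G\|_\infty$, for functions of the past and of the future separated by a gap $g$.

Fix $k,g,m\ge1$. For words $u$ of length $k$ put $p_u=\mu([u])$. Write $z=\sqrt{Z_k}$ and $\alpha=\alpha(g)$, and note that $p_u\le z$. We claim that
$$\mathbb P(M_{m(k+g)}<k)\le\frac4{mz}+\frac{10\alpha}z.\tag{5}$$

Let $U_i$ be the word of length $k$ at position $i(k+g)$ of $x$. Put
$$A_i=\{U_0,\dots,U_{i-1}\},\qquad w_i=\sum_{u\in A_i}p_u,\qquad E_i=\{w_i<z/2\}.$$
The events $E_i$ decrease, and $w_{i+1}-w_i=p_{U_i}-p_{U_i}1_{\{U_i\in A_i\}}$.

For the first term, the covariance inequality gives $\mathbb E[1_{E_i}p_{U_i}]\ge z^2\mu(E_i)-4\alpha z$.

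For the second term, take independent random signs $\epsilon_u$. Then
$$1_{E_i}p_{U_i}1_{\{U_i\in A_i\}}=\mathbb E_\epsilon\Big[\Big(1_{E_i}\sum_{u\in A_i}\epsilon_up_u\Big)\epsilon_{U_i}\Big].$$
The factor in round brackets depends only on $U_0,\dots,U_{i-1}$ and has absolute value at most $z/2$. Apply the covariance inequality for fixed signs, and then average over the signs. This gives
$$\mathbb E[1_{E_i}p_{U_i}1_{\{U_i\in A_i\}}]\le\mathbb E\Big[1_{E_i}\sum_{u\in A_i}p_u^2\Big]+2\alpha z\le\tfrac14z^2\mu(E_i)+2\alpha z.$$

So for $i<m$ we have $\mathbb E[1_{E_i}(w_{i+1}-w_i)]\ge\frac34z^2\mu(E_m)-6\alpha z$. On the other hand, $\sum_i1_{E_i}(w_{i+1}-w_i)\le z/2+z$. Therefore
$$\mu(E_m)\le\frac2{mz}+\frac{8\alpha}z.$$

Now fix $x\notin E_m$. Let $F_i$ be the event that none of the first $i$ sampled words of $y$ lies in $A_m$. For $i<m$ we have $\mu(F_i)-\mu(F_{i+1})\ge\frac z2\mu(F_m)-\alpha$. Summing gives $\mu(F_m)\le2/(mz)+2\alpha/z$. This proves (5).

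Let $s>\overline H$. Take $m=\lceil k^2e^{sk/2}\rceil$ and $g=\lceil m^{1/a}\rceil$. The right side of (5) is then $O(k^{-2})$, while $\log(m(k+g))\sim(1+1/a)sk/2$. Borel–Cantelli and monotonicity finish the proof. ∎

### Part (b)

**The process.** Use the alphabet $\{0,1,\dots,b\}$, where $b\ge e^{2H}$. A *random letter* is an independent uniform element of $\{1,\dots,b\}$. We concatenate independent blocks of the following types.

- A block of type $0$ is one random letter.
- For $k\ge1$, a block of type $k$ consists of $L_k=\lceil e^{Hk/(2a)}\rceil$ groups. Each group is $k$ zeros followed by $k$ new random letters.

For $k\ge1$, type $k$ has length $\ell_k=2kL_k$, and we give it probability $\pi_k=\frac14k^{-2}\ell_k^{-1-a}$. Type $0$ has the remaining probability. The length $\ell$ of a random block has finite mean. Let $\mu$ be the law of the stationary version of this process. For $k\ge1$,
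$$\pi_k\ell_k\le e^{-Hk/2},\qquad\pi_k\le e^{-(1+1/a)Hk/2}.\tag{6}$$

**Mixing.** Put $Q(\zeta)=\sum_{j\ge0}\Pr(\ell>j)\zeta^j$. In the Banach algebra of power series with norm $\sum(1+j)^a|c_j|$, we have
$$\|Q-1\|\le\sum_{k\ge1}\pi_k\ell_k^{1+a}<1.$$
So $1/Q$ belongs to this algebra. Let $u_n$ be the probability that a block starts at $n$, given that one starts at $0$. The renewal equation reads $\sum u_n\zeta^n=1/((1-\zeta)Q(\zeta))$. Thus $u_n$ is a partial sum of the coefficients of $1/Q$, and $u_n=1/\mathbb E\ell+O(n^{-a})$.

Condition on all blocks that start before time $0$. Let $W\ge0$ be the start of the next block. Since $\Pr(W=j)=\Pr(\ell>j)/\mathbb E\ell$, we have $\Pr(W>g/3)=O(g^{-a})$.

Suppose $W\le g/3$. Consider the event that the block covering time $g$ has type $k$ and starts at $g-j$, where $j\le g/3$ is less than the length of that type. Its conditional probability is
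$$u_{g-j-W}\,\pi_k=(1+O(g^{-a}))\,\pi_k/\mathbb E\ell,$$
and its stationary probability is $\pi_k/\mathbb E\ell$. These events have total stationary probability $1-O(g^{-a})$. Given one of them, the law of the letters from time $g$ on does not depend on the past. Hence $\alpha(g)=O(g^{-a})$.

**Entropy.** A run of $K$ zeros lies inside a block of type at least $K$. So
$$e^{-HK/2-O(\log K)}\le\pi_KL_K/\mathbb E\ell\le\mu([0^K])\lesssim e^{-HK/2}.$$
In particular, $Z_K\ge e^{-HK-O(\log K)}$.

For the upper bound, consider the pattern $\omega$ of zero and nonzero places in a window of length $K$. Let $\nu(\omega)$ be the number of nonzero places. Let $j(\omega)$ be the length of the last run of zeros in the window, or $0$ if there is none. Every other run of zeros is followed, within the window, by at least as many nonzero letters. Hence
$$\nu(\omega)\ge(K-j(\omega))/2.\tag{7}$$
The patterns with $j(\omega)=j$ have total probability $O(Ke^{-Hj/2})$. Given the pattern, the nonzero letters are independent and uniform. Therefore
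$$Z_K=\sum_\omega\Pr(\omega)^2b^{-\nu(\omega)}\lesssim\sum_{j=0}^KK^2e^{-Hj}e^{-H(K-j)}\lesssim K^3e^{-HK}.$$
So the Rényi entropy exists and equals $H$.

**Matches.** Put
$$k=\Big\lceil\Big(\frac{2a}{(a+1)H}+\frac\varepsilon2\Big)\log n\Big\rceil,\qquad K=k+\Big\lceil\frac{6\log n}{\log b}\Big\rceil.$$
The probability that a block of $x$ of type greater than $k$ meets $[0,n)$ is at most $\sum_{k'>k}\pi_{k'}(n+\ell_{k'})$. By (6), this is at most a constant times a negative power of $n$.

If there is no such block, then by (7) every window of length $K$ in $[0,n)$ contains at least $(K-k)/2$ random letters of $x$. Given $y$ and the block structure of $x$, the probability that $M_n\ge K$ is then at most $n^2b^{-(K-k)/2}\le1/n$.

Choose $b$ so that $6/\log b\le\varepsilon/2$. Borel–Cantelli along powers of $2$ and monotonicity prove (b).

**The final assertion.** Use the metric $d(x,y)=e^{-\min\{i:x_i\ne y_i\}}$. The space is tight and $D=H$. Conditions (H2) and (H3) hold for the Lipschitz norm, with $\xi=1$. Approximating a Lipschitz function by a function of the first $\lfloor t/2\rfloor$ letters gives Lipschitz decay at rate $t^{-a}$. Finally, $-\log m_n\le M_{2n}$ whenever $M_{2n}<n$. So $\limsup\chi_n<2/D$ almost surely if $\varepsilon$ is small. ∎

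## 6. Proof of Theorem 4

We first check that tightness gives
$$C(2r)\lesssim C(r).\tag{8}$$
It is enough to consider small $r$. Take a maximal $r/2$-separated set $\{x_i\}$ and a Borel partition into sets $Q_i\subset B(x_i,r/2)$. By tightness, each $x_i$ is within $3r$ of a bounded number of points $x_j$. Hence
$$C(2r)\le\sum_{d(x_i,x_j)<3r}\mu(Q_i)\mu(Q_j)\lesssim\sum_i\mu(Q_i)^2\le C(r).$$
By (8) and the assumption $\underline D>0$, the function $C(r)$ lies between two positive powers of $r$ for small $r$. After decreasing $\eta$, we may assume that $C(r)\le r^{2\eta}$ for small $r$.

Since $C(r_n)$ is non-increasing, $\sum nC(r_n)$ converges if and only if $\sum4^kC(r_{2^k})$ does.

**Convergent case.** If $m_n<r_n$ for some $n\in[2^k,2^{k+1})$, then $m_{2^{k+1}}<r_{2^k}$. This has probability at most $4^{k+1}C(r_{2^k})$, so Borel–Cantelli applies.

**Divergent case.** Starting from $r_{2^k}$, halve the radius as often as needed to reach a radius $\rho_k$ with $4^kC(\rho_k)\le1$. By (8),
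$$4^kC(\rho_k)\asymp\min\{1,4^kC(r_{2^k})\},$$
so $\sum4^kC(\rho_k)=\infty$. Keep only the large $k$ for which $4^kC(\rho_k)\ge k^{-2}$. The sum over these $k$ still diverges, and for them $1/\rho_k\le2^{O(k)}$.

For each such $k$, take the functions $f^k_u$ given by Lemma 6 with $r=\rho_k/4$. There are $2^{O(k)}$ of them. We have $\beta(r)\le z^2\le C(\rho_k)$, so $z^2\asymp C(\rho_k)$ by (8).

Lemma 7(ii) and (E) give $\|\Gamma_t\|_2\lesssim(\gamma_t+\rho_k^\eta)z$. Use this bound for $t\le\rho_k^{-\eta}$, and use (4) for larger $t$. We obtain $\Delta_n\lesssim z$, uniformly in $n$ and $k$.

Put $I_k=[3\cdot2^{k-2},2^k)$ and
$$S_k=\sum_{i,j\in I_k}\sum_uf^k_u(T^ix)f^k_u(T^jy).$$
By stationarity and Lemma 7,
$$\mathbb ES_k\asymp4^kC(\rho_k)\le1,\qquad\operatorname{Var}S_k\lesssim(\mathbb ES_k)^{3/2}+\mathbb ES_k\lesssim\mathbb ES_k.$$
For $k<l$, independence of $x$ and $y$ gives
$$\mathbb E[S_kS_l]=\sum_{u,v}\Big(\sum_{i\in I_k,\ i'\in I_l}\int f^k_u\cdot f^l_v\circ T^{i'-i}\,d\mu\Big)^2.$$
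Here $i'-i\ge2^{l-2}$. Replacing each integral by the product of the two means turns the right side into $\mathbb ES_k\,\mathbb ES_l$. So (M) gives
$$|\operatorname{Cov}(S_k,S_l)|\le2^{O(l)}\theta(2^{l-2}),$$
which is summable over all pairs $k<l$.

Thus $\operatorname{Var}\big(\sum_{k\le l}S_k\big)\lesssim1+\sum_{k\le l}\mathbb ES_k$, and the last sum tends to infinity. By Chebyshev's inequality, $\sum S_k=\infty$ almost surely. So $S_k>0$ infinitely often, and for each such $k$ we have $m_{2^k}<\rho_k\le r_{2^k}$. ∎

### Verifying (E)

*Decay against $L^1$.* Suppose that $\underline D>0$ and that the functions in (M) satisfy
$$|\operatorname{Cov}(\varphi_{y,\rho},\psi\circ T^t)|\le\rho^{-\xi}\theta(t)\|\psi\|_{L^1(\mu)}\qquad\text{for all }\psi\in L^1(\mu).$$
This holds for the Gibbs measures mentioned in Section 1.3 [Bo]. The left side of (E) equals
$$\int\mu\big(B(y,r)\cap T^{-t}B(T^ty,r)\big)\,d\mu(y).\tag{9}$$
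For small $\rho\ge r$, bound $1_{B(y,r)}$ by $\varphi_{y,\rho}$. For some fixed $s>0$ we have $\mu(B(y,2\rho))\le C(4\rho)^{1/2}\lesssim\rho^s$. So (9) is at most a constant times $(\rho^s+\rho^{-\xi}\theta(t))C(r)$.

For large $t$, take $\rho=\max(r,t^{-4/s})$. The bound becomes $O(r^s+t^{-4})C(r)$. For bounded $t$, use the trivial bound $C(r)$. This proves (E).

*Ergodic toral automorphisms.* Let $A$ be such an automorphism, with Lebesgue measure. Condition (M) holds by [Li]. The spectral radius $\sigma$ of $A$ exceeds $1$. For each $t$, choose a unit vector $v$ with $|A^tv|\ge\sigma^t$, and slice $B(0,r)$ into segments parallel to $v$. The image of each segment under $A^t$ meets $O(1+r|A^tv|)$ integer translates of $B(0,r)$, each in length at most $2r$. By Fubini, the left side of (E) is $O(\sigma^{-t}+r)C(r)$.

## 7. Proof of Theorem 5

Extend $h$ by zero outside $X$. Since $h$ is bounded, and translation is continuous in $L^1$, we have $C(r)\asymp r^N$. Condition (S) gives (M) with $\varphi_{x,r}=1_{B(x,r)}$. It also gives
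$$\|\mathcal L^t(h1_{B(y,r)})\|_\infty\lesssim r^N+\lambda^t.$$
So (9) is $O(r^N+\lambda^t)\,r^N$, and (E) holds. Part (c) now follows from Theorem 4.

Parts (a) and (b) rest on the following estimate. Uniformly over all $r$ for which $\tau:=cn^2r^N$ lies in $[1/\log n,\log n]$,
$$\mathbb P(m_n\ge r)=e^{-(1+o(1))\tau}+O\big((\log n)^{-3}\big).\tag{10}$$
Part (a) is the case of fixed $\tau$. We prove (10) in Steps 1–3 and deduce (b) in Step 4.

### Step 1. Short orbits

We claim that if $r\to0$, $\ell\to\infty$ and $\ell r^\eta\to0$, then
$$\mathbb P(m_\ell<r)\sim c\,\ell^2r^N.\tag{11}$$

By invariance and the chain rule, at $\mu$-almost every $x$ all iterates of $T$ are differentiable and expanding. A fixed point of $T^k$ with this property is isolated among the fixed points of $T^k$, so there are only countably many. Thus periodic points have measure zero, and almost every orbit consists of distinct points.

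Put
$$E_{ij}=\{|T^ix-T^jy|<r\},\qquad R_{ij}=E_{ij}\setminus E_{i+1,j+1}.$$
The event $\{m_\ell<r\}$ contains $\bigcup_{i,j<\ell}R_{ij}$. The difference between them is contained in the union of the $E_{ij}$ with $\max(i,j)=\ell$, which has probability $O(\ell r^N)$.

Substituting $y=x+rv$, we get
$$r^{-N}\mathbb P(R_{00})=\int\!\!\int_{|v|<1}h(x)h(x+rv)1_{\{|T(x+rv)-Tx|\ge r\}}\,dv\,dx\longrightarrow c.$$
Here we used continuity of translation in $L^1$ and dominated convergence.

The probability $\pi(s,t)=\mathbb P(R_{ij}\cap R_{i+s,j+t})$ does not depend on $(i,j)$. By the Bonferroni inequalities, (11) will follow from
$$\sum_{|s|,|t|<\ell,\ (s,t)\ne(0,0)}\pi(s,t)=o(r^N).\tag{12}$$

*A uniform bound.* Let $\nu_s$ be the law of $(T^ix,T^{i+s}x)$. Tile $\mathbb R^{2N}$ by congruent cubes $Q$ of diameter $r/2$. On $E_{ij}\cap E_{i+s,j+t}$, the points $(T^ix,T^{i+s}x)$ and $(T^jy,T^{j+t}y)$ lie in cubes at distance less than $2r$. Each cube has a bounded number of such neighbours. Also, $\sum_Q\nu_s(Q)^2\le\mathbb P(E_{00}\cap E_{|s|,|s|})$. By Cauchy–Schwarz and (E),
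$$\pi(s,t)\lesssim\Big(\sum_Q\nu_s(Q)^2\Big)^{1/2}\Big(\sum_Q\nu_t(Q)^2\Big)^{1/2}\lesssim(\gamma_{|s|}+r^\eta)(\gamma_{|t|}+r^\eta)\,r^N.$$
Since $\gamma$ is summable and $\ell r^\eta\to0$, it remains to show that $\pi(s,t)=o(r^N)$ for each fixed $(s,t)\ne(0,0)$.

*Fixed $(s,t)$.* Since $\pi(s,t)=\pi(-s,-t)$, there are three cases. In each case we substitute as above, and the indicator of the event vanishes for small $r$ at almost every point. Dominated convergence then gives the claim.

- Suppose $s,t\ge0$ and $s\ne t$. Take $i=j=0$ and $y=x+rv$. Then $T^ty\to T^tx\ne T^sx$, so $E_{st}$ fails for small $r$.
- Suppose $s=t\ge1$. Use the same substitution. If $|T'(x)v|<1$, then $R_{00}$ fails for small $r$. If $|T'(x)v|>1$, then $|(T^s)'(x)v|>1$, and $E_{ss}$ fails for small $r$.
- Suppose $s>0>t$. Take $(i,j)=(0,|t|)$ and $x=T^{|t|}y+rv$. Then $T^sx\to T^{s+|t|}y\ne y$, so $E_{s0}$ fails for small $r$.

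This proves (12), and hence (11).

### Step 2. Decoupling a block from the future

Let $A$ be a union of at most $n$ balls of radius at most $1$. Let $\phi$ be a product of at most $q$ factors of the form $1_A\circ T^i$ or $1_{A^c}\circ T^i$, with $0\le i<\ell$.

The function $\mathcal L^\ell(h\phi)$ is obtained from $h$ by alternately applying powers of $\mathcal L$ and multiplying by $1_A$ or $1_{A^c}$. The powers of $\mathcal L$ are uniformly bounded on $\mathcal B$. Applying the spectral gap to $\mathcal L^\ell(h\phi)$, we find a constant $K_1$ such that
$$|\operatorname{Cov}(\phi,\psi\circ T^{\ell+g})|\le(K_1n)^{q+1}\lambda^g\tag{13}$$
for all $n,q,\ell,g$ and all measurable $\psi$ with $|\psi|\le1$.

Let $F$ be the event that $T^ix\notin A$ for all $i<\ell$. Its indicator has $\ell$ factors, so a direct use of (13) would need a gap longer than the block. We avoid this by approximating $1_F$ with a polynomial of lower degree. Put
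$$\Lambda=\lceil\log n\rceil,\qquad\ell=\Lambda^{16},\qquad g=\Lambda^{12},\qquad q=\Lambda^{10}.$$
Let $\mathsf T_q$ be the Chebyshev polynomial of degree $q$, and define
$$P(s)=\mathsf T_q\Big(\frac{\ell+1-2s}{\ell-1}\Big)\Big/\,\mathsf T_q\Big(\frac{\ell+1}{\ell-1}\Big)=\prod_{j=1}^q\Big(1-\frac s{s_j}\Big).$$
Then $P(0)=1$, and the roots $s_j$ lie in $[1,\ell]$. The denominator is at least
$$\frac12\Big(\frac{\sqrt\ell+1}{\sqrt\ell-1}\Big)^q\ge\frac12e^{2q/\sqrt\ell}.$$
So $|P|\le2e^{-2\Lambda^2}$ on $[1,\ell]$.

It follows that $P\big(\sum_{i<\ell}1_A\circ T^i\big)$ is uniformly within $2e^{-2\Lambda^2}$ of $1_F$. It is a linear combination of products $\phi$ as in (13), and the absolute values of the coefficients sum to at most $(1+\ell)^q$. Hence, uniformly in $A$ and $\psi$,
$$|\operatorname{Cov}(1_F,\psi\circ T^{\ell+g})|\le4e^{-2\Lambda^2}+(1+\ell)^q(K_1n)^{q+1}\lambda^g=O(n^{-3}).\tag{14}$$

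### Step 3. Poisson approximation

In $[0,n)$ place $b=\lfloor n/(\ell+g)\rfloor$ blocks of length $\ell$, separated by gaps of length $g$. Only $O(n\Lambda^{-4})$ times lie outside the blocks. So the probability that $E_{ij}$ occurs for some $i,j<n$ with $i$ or $j$ outside the blocks is $O(\Lambda^{-4}\tau)=O(\Lambda^{-3})$.

Now consider the probability that no $E_{ij}$ occurs with both $i$ and $j$ in blocks. Fix $y$, and let $A$ be the union of the balls $B(T^jy,r)$ over all $j$ in the blocks. Applying (14) once for each block, we may replace the blocks of $x$ by $b$ independent orbits of length $\ell$, with total error $O(n^{-2})$. Then fix these orbits and do the same for $y$.

We now have two independent families, each consisting of $b$ independent orbits. Let $I_{uv}$ be the indicator that orbit $u$ of the first family comes within distance less than $r$ of orbit $v$ of the second.

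We use the following form of [AGG, Theorem 1]. Suppose each indicator $I_\omega$ is independent of the family $(I_{\omega'})_{\omega'\notin B_\omega}$, where $\omega\in B_\omega$. Then
$$\Big|\Pr\Big(\sum I_\omega=0\Big)-e^{-\sum\mathbb EI_\omega}\Big|\le\sum_\omega\sum_{\omega'\in B_\omega}\mathbb EI_\omega\,\mathbb EI_{\omega'}+\sum_\omega\sum_{\omega'\in B_\omega\setminus\{\omega\}}\mathbb E[I_\omega I_{\omega'}].$$
Take $B_{(u,v)}=\{(u',v'):u'=u\text{ or }v'=v\}$. Given one orbit, the probability that an independent orbit comes within $r$ of it is $O(\ell^2r^N)$, because $h$ is bounded. So the right side is $O(b^3\ell^4r^{2N})=O(\ell\Lambda^2/n)$.

By (11), $\sum\mathbb EI_{uv}=b^2\,\mathbb P(m_\ell<r)=(1+o(1))\tau$. This proves (10).

### Step 4. The law of the iterated logarithm

Fix $\varepsilon\in(0,1)$.

*Upper bound.* Apply (10) with $n=\lfloor(1+\varepsilon)^k\rfloor$ and $\tau=(1+\varepsilon)\log\log n$. The resulting probabilities are summable in $k$. Borel–Cantelli and monotonicity give, almost surely,
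$$\limsup\frac{cn^2m_n^N}{\log\log n}\le(1+\varepsilon)^3.$$

*Lower bound.* For large $k$, define $n_k$, $r_k$ and $a_k$ by
$$n_k=\lfloor\exp(k^{1+\varepsilon})\rfloor,\qquad cn_k^2r_k^N=(1-\varepsilon)\log k,\qquad a_k=\lceil n_{k-1}(\log n_k)^2\rceil.$$
Let $F_k$ be the event that $|T^ix-T^jy|\ge r_k$ for all $i,j\in[a_k,n_k)$. It contains $\{m_{n_k}\ge r_k\}$, so $\sum\mathbb P(F_k)=\infty$ by (10). Also,
$$\mathbb P\big(F_k\cap\{m_{n_k}<r_k\}\big)\lesssim a_kn_kr_k^N\le k^{O(1)}e^{-k^\varepsilon},\tag{15}$$
which is summable.

Let $k'<k$ and fix $y$. As a function of $x$, the indicator of $F_{k'}$ is a product of at most $n_{k-1}$ factors $1_{A^c}\circ T^i$ with $i<n_{k-1}$, where $A$ is a union of at most $n_{k-1}$ balls. The indicator of $F_k$ is a function of $T^{a_k}x$. By (13), in computing $\mathbb P(F_{k'}\cap F_k)$ we may replace $x$ in $F_k$ by an independent copy. For large $k$, the error is at most
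$$(K_1n_{k-1})^{n_{k-1}+1}\lambda^{a_k-n_{k-1}}\le e^{-n_{k-1}}.$$
Now fix both copies of $x$ and do the same for $y$. This gives
$$|\mathbb P(F_{k'}\cap F_k)-\mathbb P(F_{k'})\mathbb P(F_k)|\le2e^{-n_{k-1}},$$
which is summable over all pairs $k'<k$.

By Chebyshev's inequality, infinitely many $F_k$ occur almost surely. By (15) and Borel–Cantelli, $m_{n_k}\ge r_k$ infinitely often. Since $\log\log n_k\sim(1+\varepsilon)\log k$, we obtain
$$\limsup\frac{cn^2m_n^N}{\log\log n}\ge\frac{1-\varepsilon}{1+\varepsilon}$$
almost surely. Letting $\varepsilon\to0$ proves (b). ∎
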